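\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sbr}{sb}

\title{The distance between the Barile--Macchia and the Lyubeznik resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer in the negative a question of Chau and Kara on the comparison between Barile--Macchia and Lyubeznik resolutions. We construct squarefree monomial ideals with a minimal Lyubeznik resolution of length four whose Barile--Macchia resolutions are arbitrarily long, whatever the order of the generators. Length four is optimal. We also show that the two resolutions always have a common cellular refinement, and that it is NP-hard to decide whether an ideal has a minimal Barile--Macchia resolution.
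\end{abstract}
\maketitle

\section{Introduction}

Every monomial ideal has a cellular resolution in the sense of Bayer and Sturmfels \cite{BS}, namely the Taylor resolution \cite{T}, whose basis consists of all sets of generators. A total order on the generators selects a smaller one, the \textit{Lyubeznik resolution} \cite{Ly}. Batzies and Welker \cite{BW} interpreted this reduction by means of Forman's discrete Morse theory \cite{Fo}, and their method has since produced other reductions (see, e.g., \cite{AFG}). None of them can always be minimal, by an example of Velasco \cite{V}. Barile and Macchia \cite{BM} resolved the edge ideals of forests minimally by inserting and deleting certain redundant generators, called \textit{bridges}. Chau and Kara \cite{CK} extended this procedure to all monomial ideals with ordered generators, and named the outcome a \textit{Barile--Macchia resolution}. These resolutions, or generalized versions of them, are minimal for the path ideals of paths and cycles \cite{CKW}, for generic ideals and ideals with linear quotients \cite{CHM}, for ideals with five generators \cite{Ch}, and for the closed neighborhood ideals of trees \cite{JRS}.

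The two constructions have the same input, so it is natural to compare them. Chau and Kara observed that they are not comparable in general. For a fixed order, they gave a sufficient condition under which the Barile--Macchia resolution is the closer to being minimal \cite[Theorem 5.13]{CK}. The comparison with the order left free is the subject of the closing question of \cite[Section 6]{CK}, which we consider in the following form. \textit{Given a Lyubeznik resolution of a monomial ideal, is there a Barile--Macchia resolution whose ranks are not larger? In particular, if the former is minimal, does the ideal have a minimal Barile--Macchia resolution?}

We show that both answers are negative, by a wide margin. There are ideals with a minimal Lyubeznik resolution of length four all of whose Barile--Macchia resolutions are as long as we wish (Theorem \ref{main}). If four is replaced by a larger constant, they can all be almost as long as the Taylor resolution (Corollary \ref{taylor}). This remains true if a different order is allowed in each multidegree, as in \cite{Ch}. For Lyubeznik resolutions of length at most three, the answer is instead positive (Theorem \ref{three}). The failure can always be repaired: for every order, the basis elements common to the two resolutions form the basis of a cellular resolution (Theorem \ref{common}). Chau and Kara also ask for a characterization of the ideals that have a minimal Barile--Macchia resolution, and of those that are \textit{bridge-friendly}. We prove that both properties are NP-hard to recognize (Corollary \ref{hard}).

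All results hold over an arbitrary field.

\section{Preliminaries}

Let $R$ be a polynomial ring over a field, let $I\subset R$ be a proper monomial ideal, and let $E$ be the set of its minimal monomial generators. A subset of $E$ will be called a \textit{symbol}. We write $\sigma+e$ for $\sigma\cup\{e\}$ and $\sigma-e$ for $\sigma\setminus\{e\}$, whether or not $e$ belongs to $\sigma$. The \textit{closure} of $\sigma$ is
\[
\cl(\sigma)=\{e\in E : e \text{ divides } \lcm(\sigma)\},
\]
and $\sigma$ is \textit{closed} if $\cl(\sigma)=\sigma$. Two symbols have the same closure if and only if they have the same least common multiple. Symbols with at most one element are closed. All resolutions are resolutions of $R/I$, and a symbol with $r$ elements lies in homological degree $r$.

\begin{rem}\label{realize}
We will define ideals by prescribing their closed symbols, by a standard device (see \cite{M}, \cite{P}). Let $\mathcal W$ be a family of subsets of a finite set $E$. Take an indeterminate $x_W$ for each $W\in\mathcal W$, and set $m_e=\prod_{W\not\ni e}x_W$ for $e\in E$. Then $m_e$ divides $\lcm(m_f : f\in\sigma)$ if and only if $e$ belongs to every member of $\mathcal W$ containing $\sigma$.

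Suppose that the empty set and the singletons are intersections of members of $\mathcal W$. Then the $m_e$ minimally generate a squarefree ideal $I(\mathcal W)$. We identify $m_e$ with $e$, so that $\cl(\sigma)$ is the intersection of the members of $\mathcal W\cup\{E\}$ containing $\sigma$.
\end{rem}

Consider the directed graph on the symbols with edges $\sigma\to\sigma-e$, for $e\in\sigma$. We call $\sigma$ the \textit{upper end} and $\sigma-e$ the \textit{lower end} of such an edge. A set $A$ of pairwise disjoint edges is a \textit{homogeneous acyclic matching} if the two ends of each edge of $A$ have the same closure, and reversing the edges of $A$ creates no directed cycle. If $\sigma\to\sigma-e$ belongs to $A$, we say that both ends are \textit{matched along} $e$. The unmatched symbols are called \textit{critical}.

\begin{thm}[{\cite[Theorem 1.3, Lemma 7.7]{BW}}]\label{morse}
A homogeneous acyclic matching yields a multigraded cellular free resolution of $R/I$ whose basis is formed by the critical symbols, with $\sigma$ in multidegree $\lcm(\sigma)$. A critical symbol $\tau$ can appear in the differential of $\sigma$ only if $\lcm(\tau)$ divides $\lcm(\sigma-e)$ for some $e\in\sigma$.
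\end{thm}

Now fix a total order $<$ on $E$, and set $\sigma_{>p}=\{e\in\sigma : e>p\}$.

\begin{defn}
An element $p\in E$ is a \textit{pivot} of $\sigma$ if $p\in\cl(\sigma_{>p})$. It need not belong to $\sigma$. A symbol without pivots is called $L$-\textit{admissible}.
\end{defn}

The $L$-admissible symbols span a subcomplex of the Taylor resolution that is still a resolution \cite{Ly}. This is the Lyubeznik resolution for the given order.

\begin{lem}\label{scarf}
Let $K$ be a simplicial complex on $E$ whose faces are closed. Suppose that every symbol outside $K$ has a pivot. Then $K$ is the set of $L$-admissible symbols, and the Lyubeznik resolution is minimal.
\end{lem}

\begin{proof}
If $\sigma\in K$, then $\sigma_{>p}$ is closed and does not contain $p$. Hence $\sigma$ has no pivots. Distinct closed symbols have distinct least common multiples, so no entry of the differentials is a unit.
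\end{proof}

\begin{defn}
An element $e\in\sigma$ is a \textit{bridge} of $\sigma$ if $e\in\cl(\sigma-e)$. The smallest bridge, if there is one, is denoted by $\sbr(\sigma)$. An element $e\notin\tau$ is \textit{insertable} in $\tau$ if $\sbr(\tau+e)=e$. The smallest insertable element, if there is one, is denoted by $\iota(\tau)$.
\end{defn}

Note that a bridge of $\sigma$ is a bridge of every symbol containing $\sigma$.

The algorithm of \cite[Section 2.2]{CK} runs as follows.
\begin{itemize}
\item[(I)] Examine the symbols in order of decreasing cardinality. If $\sigma$ has a bridge and is not the lower end of an edge already recorded, record the edge $\sigma\to\sigma-\sbr(\sigma)$.
\item[(II)] Among the recorded edges with a given lower end, keep only the one for which $\sbr(\sigma)$ is smallest.
\end{itemize}
From now on $A$ denotes the resulting set of edges. Unless otherwise stated, the words ``matched'' and ``critical'' refer to $A$. By \cite{CK}, $A$ is a homogeneous acyclic matching, and the associated resolution is the Barile--Macchia resolution. The ideal is bridge-friendly if, for some order, no critical symbol has a bridge. For such an order the resolution is minimal, by the last sentence of Theorem \ref{morse}.

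The next two lemmas are versions of results in \cite[Section 2.3]{CK}. The first one describes $A$ by bridge insertion, as is done for forests in \cite{BM}.

\begin{lem}\label{insertion}
The edges of $A$ are the edges $\tau+\iota(\tau)\to\tau$, where $\tau$ ranges over the symbols having an insertable element. No element is insertable in the upper end of an edge of $A$.
\end{lem}

\begin{proof}
Let $e=\iota(\tau)$ and $\sigma=\tau+e$. Suppose that $f$ is insertable in $\sigma$. Then $f<e$, because $e$ is a bridge of $\sigma+f$. Moreover $f\in\cl(\sigma)=\cl(\tau)$, and every bridge of $\tau+f$ is a bridge of $\sigma+f$. Hence $f$ is insertable in $\tau$, against the choice of $e$.

Every recorded edge deletes an element that is insertable in its lower end. So $\sigma$ is never the lower end of a recorded edge, and $\sigma\to\tau$ is recorded in step (I). By the minimality of $e$, it is the edge with lower end $\tau$ that is kept in step (II).
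\end{proof}

Thus $\sigma$ is matched along $e$ if and only if $\iota(\sigma-e)=e$. A symbol $\sigma$ with a bridge is critical if and only if it has no insertable element and $\iota(\sigma-\sbr(\sigma))<\sbr(\sigma)$.

\begin{lem}\label{conflict}
Let $\sigma$ be a critical symbol with a bridge. Set $e=\sbr(\sigma)$, $\tau=\sigma-e$ and $f=\iota(\tau)$. Then there is $x\in\tau$ with $x<f<e$ that is a bridge of $\tau+e+f$, but neither of $\tau+e$ nor of $\tau+f$.
\end{lem}

\begin{proof}
We have just seen that $f<e$. The element $f$ lies in $\cl(\sigma)\setminus\sigma$ and is not insertable in $\sigma$. So $\sigma+f$ has a bridge $x<f$, which must belong to $\tau$. Finally, the smallest bridges of $\tau+e$ and $\tau+f$ are $e$ and $f$, and both are greater than $x$.
\end{proof}

\section{The comparison}

\subsection{The common refinement}

We first study how the matching $A$ treats the symbols that are not $L$-admissible.

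\begin{lem}\label{toggle}
Let $p$ be a pivot of $\sigma$, and let $\sigma'$ be the symmetric difference of $\sigma$ and $\{p\}$. Then $p$ is a pivot of $\sigma'$, we have $\cl(\sigma')=\cl(\sigma)$, and the following hold.
\begin{itemize}
\item[1)] Below $p$, the symbols $\sigma$ and $\sigma'$ have the same bridges, the same insertable elements and the same pivots.
\item[2)] If $\sigma$ has no bridge smaller than $p$, then $p$ is insertable in $\sigma-p$.
\item[3)] If $\sigma$ is matched along $e$, then $e\le p$, and $\sigma'$ is also matched along $e$.
\end{itemize}
In particular, $\sigma$ is critical if and only if $\sigma'$ is.
\end{lem}

\begin{proof}
The closure of a symbol containing $\sigma_{>p}$ does not change when $p$ is added or removed. This gives the first two assertions. It also gives 1), because the properties in question, for $e<p$, are determined by the closures of $\sigma-e$, of $\sigma+e-x$ for $x\le e$, and of $\sigma_{>e}$.

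\smallskip
2) By 1), $\sigma+p$ has no bridge smaller than $p$, and $p$ is one of its bridges.

\smallskip
3) Suppose that $e>p$. Since $\sbr(\sigma+e)=e$, the symbol $\sigma$ has no bridge smaller than or equal to $p$. Hence $p\notin\sigma$, and $p$ is insertable in $\sigma$ by 2). This contradicts Lemma \ref{insertion}, whether $\sigma$ is a lower or an upper end. So $e\le p$.

If $e=p$, then $\sigma'$ is the symbol matched with $\sigma$. If $e<p$, then $p$ is a pivot of $\sigma-e$, and 1) gives $\iota(\sigma'-e)=\iota(\sigma-e)=e$.
\end{proof}

Let $A^*$ be obtained from $A$ by adding the edges $\sigma+p\to\sigma-p$, where $\sigma$ is critical, is not $L$-admissible, and has smallest pivot $p$. Edges of this form are those by which the Lyubeznik resolution is obtained in \cite{BW}. By Lemma \ref{toggle}, the two ends of a new edge are both critical, and they have the same closure and the same smallest pivot. Hence the edges of $A^*$ are pairwise disjoint.

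\begin{prop}\label{acyclic}
The set $A^*$ is a homogeneous acyclic matching.
\end{prop}

\begin{proof}
Suppose that reversing $A^*$ creates a directed cycle. The closure never grows along an edge, so it is constant on the cycle. Two reversed edges cannot be consecutive, and the cycle has as many ascending as descending edges. So it has the form
\[
\tau_1\to\sigma_1\to\tau_2\to\cdots\to\sigma_k\to\tau_{k+1}=\tau_1.
\]
Here $\sigma_i=\tau_i+t_i$ is matched with $\tau_i$ in $A^*$, and $\tau_{i+1}=\sigma_i-r_i$ for a bridge $r_i\ne t_i$ of $\sigma_i$. The sets $\{t_1,\dots,t_k\}$ and $\{r_1,\dots,r_k\}$ coincide.

As in the acyclicity proofs of \cite{BM} and \cite{CK}, consider the greatest inserted element, say $p=t_1$. Then $r_1<p$, so $p$ is not the smallest bridge of $\sigma_1$. Hence $\sigma_1\to\tau_1$ is a new edge, and $p$ is a pivot of $\sigma_1$. All symbols of the cycle have the same elements above $p$, so $p$ is a pivot of all of them.

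Choose $j$ with $r_j=p$. Then $t_j<p$. We claim that $\tau_{j+1}=\sigma_j-p$ is matched along $t_j$ in $A^*$. If $\sigma_j\to\tau_j$ belongs to $A$, this is Lemma \ref{toggle} 3). Otherwise $\sigma_j$ is critical with smallest pivot $t_j$, and by Lemma \ref{toggle} the same holds for $\sigma_j-p$. This proves the claim.

Since $t_j\in\tau_{j+1}$, the symbol $\tau_{j+1}$ is the upper end of an edge of $A^*$. But it is also a lower end, a contradiction.
\end{proof}

By Theorem \ref{morse} we obtain the following.

\begin{thm}\label{common}
For every monomial ideal $I$ and every order on its generators, the symbols that are both critical and $L$-admissible form the basis of a cellular resolution of $R/I$.
\end{thm}

For short Lyubeznik resolutions no new edge is needed.

\begin{thm}\label{three}
Suppose that the Lyubeznik resolution has length at most three. Then every critical symbol, for the same order, is $L$-admissible. Hence the ranks of the Barile--Macchia resolution are at most those of the Lyubeznik resolution, and the former is minimal if the latter is.
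\end{thm}

\begin{proof}
Suppose that $\sigma$ is critical and has smallest pivot $p$. Then $\sigma-p$ is critical too, so $p$ is not insertable in it. By Lemma \ref{toggle} 2), $\sigma$ has a bridge smaller than $p$. With the notation of Lemma \ref{conflict}, we thus have $x<f<e<p$.

Let $\rho=\sigma_{>p}$, which is a non-empty subset of $\tau$. The minimum of $\cl(\rho)$ is $p$, since a smaller element would be a pivot of $\sigma$. The minimum of $\cl(\rho+f)$ is $f$. Indeed, a smaller element would be a pivot of $\tau+f$, which is matched along $f$, against Lemma \ref{toggle} 3).

Choose $h\in\rho$ and let $g$ be the minimum of $E$, so that $g\le x<f<p<h$. The closures of $\{h\}$, $\{p,h\}$, $\{f,p,h\}$ and $\{g,f,p,h\}$ have minima $h$, $p$, $f$ and $g$, respectively. Therefore $\{g,f,p,h\}$ is an $L$-admissible symbol with four elements, against the assumption.
\end{proof}

\subsection{The counterexamples}

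Fix integers $s\ge2$ and $N\ge2$. Let $E$ consist of an element $g$ and of $3s$ pairwise disjoint \textit{blocks} not containing $g$. Each block is formed by one \textit{root} and $N$ \textit{leaves}. The blocks are divided into $s$ triples, and the union of the blocks in a triple is called a \textit{side}.

\begin{defn}
A subset $\sigma$ of $E-g$ is called
\begin{itemize}
\item \textit{thin} if it is disjoint from some side, and all its elements, with at most one exception, lie in a union of $3s-5$ blocks;
\item \textit{rooted} if it contains the root of every block of which it contains two leaves;
\item \textit{sparse} if it contains at most one leaf of each block.
\end{itemize}
\end{defn}

Let $\mathcal W$ be formed by $E$, by the thin rooted sets, and by the sets $\sigma+g$ with $\sigma$ thin and sparse. Thinness and sparseness pass to subsets, sparse sets are rooted, and intersections of rooted sets are rooted. Hence $\mathcal W$ is closed under intersections. It also contains the empty set and the singletons. We set $I_{s,N}=I(\mathcal W)$. This ideal has $3s(N+1)+1$ generators, and its closed symbols are the members of $\mathcal W$.

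\begin{rem}\label{span}
If a symbol contains two leaves of the same block and is not thin, then its closure is $E$. Here a symbol containing $g$ counts as not thin.
\end{rem}

\begin{prop}\label{lyu}
Order $E$ by taking first $g$, then the roots, then the leaves. The Lyubeznik resolution of $R/I_{s,N}$ is minimal and has length $6s-8$.
\end{prop}

\begin{proof}
Let $K$ be the simplicial complex of the symbols $\sigma$ such that $\sigma-g$ is thin and sparse. Its faces are closed. Let $\sigma\notin K$. If $\sigma$ contains two leaves of a block, the root of that block is a pivot of $\sigma$. Otherwise $\sigma-g$ is not thin, so its closure is $E$, and $g$ is a pivot. Hence Lemma \ref{scarf} applies.

The largest faces of $K$ consist of $g$, of the root and one leaf in each of $3s-5$ blocks, and of one further element. They have $2(3s-5)+2=6s-8$ elements.
\end{proof}

\begin{prop}\label{long}
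For every order on $E$ there are at least $(2^{N+1}-2N-2)^{3s-5}$ critical symbols with closure $E$, and one of them has $(3s-5)(N+1)+2$ elements.
\end{prop}

\begin{proof}
Let $a$ be the minimum of $E$. Let $P$ be the side containing $a$, or any side if $a=g$. Among the $3s-3$ blocks outside $P$, discard the two with the smallest minima, and let $U$ be the union of the remaining $3s-5$. Then $U$ meets every side other than $P$.

Let $b<c$ be the two smallest elements of $(E-g)\setminus P$. The minima of the two discarded blocks precede all elements of $U$, so
\begin{equation}\label{abc}
a<b<c<\min U.
\end{equation}
Let $\rho\subseteq U$ contain at least two leaves of each block of $U$. There are $(2^{N+1}-2N-2)^{3s-5}$ choices for $\rho$, one of which is $U$ itself. It suffices to show that
\[
\sigma=\rho+a+c
\]
is critical and has closure $E$. We proceed in three steps.

\smallskip
1) The symbol $\tau=\rho+a$ contains $g$ or meets every side, so it is not thin. By Remark \ref{span}, $\cl(\tau)=E$. Hence $b$ is a bridge of $\tau+b$, and $c$ is a bridge of $\tau+c=\sigma$.

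\smallskip
2) The sets $U+b$ and $U+c$ are thin and rooted, hence closed, and they do not contain $a$. So $a$ is a bridge neither of $\tau+b$ nor of $\sigma$. By \eqref{abc}, it follows that $\sbr(\tau+b)=b$ and $\sbr(\sigma)=c$. Therefore $\iota(\tau)\le b<c$, and $\sigma$ is not the upper end of an edge of $A$.

\smallskip
3) Suppose that some $d$ is insertable in $\sigma$. Since $c$ is a bridge of $\sigma+d$, we have $a<d<c$, and so $d\notin U$. We claim that $\rho+c+d$ is not thin. This is clear if $d=g$. Otherwise, after the removal of any one element, this set still meets all $3s-5$ blocks of $U$ and at least one more block. By Remark \ref{span}, its closure is $E$. Then $a$ is a bridge of $\sigma+d$ smaller than $d$, a contradiction. Thus $\sigma$ is not the lower end of an edge of $A$ either.
\end{proof}

In the \textit{generalized} Barile--Macchia resolutions of \cite{Ch}, one order is chosen for each multidegree, and the algorithm is applied to each multidegree separately. The symbols of Proposition \ref{long} all lie in the multidegree $\lcm(E)$, so the proposition applies to the order chosen there. We can now state our main result.

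\begin{thm}\label{main}
Let $s,N\ge2$. Then $R/I_{s,N}$ has a minimal Lyubeznik resolution of length $6s-8$. Each of its Barile--Macchia resolutions, even if the order depends on the multidegree, has length at least
\[
(3s-5)(N+1)+2
\]
and total rank at least $(2^{N+1}-2N-2)^{3s-5}$. None of them is minimal. In particular, for $s=2$ the Lyubeznik resolution has length $4$, and every Barile--Macchia resolution has length at least $N+3$.
\end{thm}

\begin{proof}
Combine Propositions \ref{lyu} and \ref{long}, and note that $(3s-5)(N+1)+2>6s-8$, because $N+1>2$.
\end{proof}

By Theorem \ref{three}, the length $4$ cannot be lowered. At the other extreme, recall that the Taylor resolution on $q$ generators has length $q$ and total rank $2^q$.

\begin{cor}\label{taylor}
For every $\varepsilon>0$ there is an integer $d$ with the following property. For infinitely many $q$, some squarefree ideal with $q$ generators has a minimal Lyubeznik resolution of length $d$, while all its Barile--Macchia resolutions have length at least $(1-\varepsilon)q$ and total rank at least $2^{(1-\varepsilon)q}$.
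\end{cor}

\begin{proof}
Fix $s\ge2$ with $5/(3s)<\varepsilon$, and set $d=6s-8$. For $N\ge3$ we have $2^{N+1}-2N-2\ge2^N$. So the length and the binary logarithm of the total rank in Theorem \ref{main} are both at least $(3s-5)N$. With $q=3s(N+1)+1$, the ratio $(3s-5)N/q$ tends to $1-5/(3s)$ as $N$ grows.
\end{proof}

\subsection{The choice of the order}

We now show that it is hard to tell whether a good order exists. Let $\mathcal H$ be a non-empty $3$-uniform hypergraph without isolated vertices on a set $V$, and let $N\ge2$. Take a new element $g$ and set $D=V+g$.

Let $Q$ be the set of quadruples $\alpha=(a,b,c,u)$ such that $\{a,b,c,u\}=T+g$ for some edge $T$ of $\mathcal H$, and $g\in\{a,u\}$. For each $\alpha\in Q$ take a set $H_\alpha$ of $N$ new elements, again called \textit{leaves}. Set
\[
E_\alpha=\{a,b,c,u\}\cup H_\alpha,\qquad E=D\cup\bigcup_{\alpha\in Q}H_\alpha.
\]
Let $J_{\mathcal H,N}=I(\mathcal W)$, where $\mathcal W$ now consists of the following sets:
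\begin{itemize}
\item[(W1)] $E-h$, for every leaf $h$;
\item[(W2)] $D-v$, for every $v\in V$, and the edges of $\mathcal H$;
\item[(W3)] $S+h$, for every $\alpha=(a,b,c,u)\in Q$, every $h\in H_\alpha$, and every $S\subseteq\{a,b,c,u\}$ such that $g\in S$ if $b,c\in S$;
\item[(W4)] $S\cup H_\alpha$, for every $\alpha=(a,b,c,u)\in Q$ and every $S$ among $\{u\}$, $\{b,u\}$, $\{c,u\}$, $\{a,b,c,u\}$.
\end{itemize}

Let $\sigma$ be a subset of $E$, and let $\rho$ be its set of leaves. By (W1), the leaves of $\cl(\sigma)$ are exactly those in $\rho$. In particular, a leaf is never a bridge. Intersecting the members of $\mathcal W$ that contain $\sigma$, we find the following four cases.
\begin{itemize}
\item[(C1)] If $\rho=\emptyset$, then $\cl(\sigma)=\sigma$ when $\sigma$ is contained in an edge, and $\cl(\sigma)=\sigma+g$ otherwise.
\item[(C2)] If $|\rho|=1$ and $\sigma\subseteq E_\alpha$, then $\cl(\sigma)=\sigma+g$ when $b,c\in\sigma$, and $\cl(\sigma)=\sigma$ otherwise.
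\item[(C3)] If $|\rho|\ge2$ and $\sigma\subseteq E_\alpha$, then $\cl(\sigma)=\rho\cup S$, where $S$ is the smallest of the four sets in (W4) that contains $\sigma\cap D$.
\item[(C4)] If $\rho\ne\emptyset$ and $\sigma$ is contained in no $E_\alpha$, then $\cl(\sigma)=\rho\cup D$.
\end{itemize}
The empty set and the singletons are closed, as Remark \ref{realize} requires.

\begin{lem}\label{lyu2}
The quotient $R/J_{\mathcal H,N}$ has a minimal Lyubeznik resolution of length $4$.
\end{lem}

\begin{proof}
Take first $g$, then $V$, then the leaves. Let $K$ be the simplicial complex of the symbols $\sigma$ with at most one leaf and with $g\notin\cl(\sigma-g)$. By (C1), (C2) and (C4), its facets are the sets $T+g$, where $T$ is an edge, and the sets $\{a,b,u,h\}$ and $\{a,c,u,h\}$, where $h\in H_{(a,b,c,u)}$. All their subsets are closed.

A symbol with two leaves has a pivot in $D$, by (C3) and (C4). Every other symbol outside $K$ has the pivot $g$. Hence Lemma \ref{scarf} applies.
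\end{proof}

We say that an order on $E$ \textit{splits} $\mathcal H$ if every edge has a vertex smaller than $g$ and a vertex greater than $g$. Such an order exists if and only if $\mathcal H$ is $2$-colourable.

\begin{thm}\label{split}
If the order splits $\mathcal H$, then no critical symbol of $J_{\mathcal H,N}$ has a bridge. Otherwise there is a critical symbol with $N+3$ elements.
\end{thm}

\begin{proof}
Let $\sigma$ be a critical symbol with a bridge, and let $\rho$ be its set of leaves. We show that the order does not split $\mathcal H$. Take $\tau$ and $x<f<e$ as in Lemma \ref{conflict}, and set $\tau_0=\tau-x$. The elements $x,f,e$ are bridges of $\tau+e+f$, so they lie in $D$.

Since $\cl(\tau)\setminus\tau$ contains the two elements $e$ and $f$, the symbol $\tau$ falls neither under (C1) nor under (C2). In particular $\rho\ne\emptyset$. The closures of $\tau_0+e$ and $\tau_0+f$ do not contain $x$. By (C4), both symbols are therefore contained in a set $E_\alpha$, where $\alpha=(a,b,c,u)$ is determined by $\rho$. Since $E_\alpha$ is closed and $x\in\cl(\tau_0+e+f)$, we also have $\tau\subseteq E_\alpha$. Hence $|\rho|\ge2$, and (C3) applies.

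The closures of $\tau_0+e$ and $\tau_0+f$ are incomparable, because otherwise the larger one would contain $x$. So they are $\rho\cup\{b,u\}$ and $\rho\cup\{c,u\}$, in some order. It follows that $\tau_0\subseteq\rho+u$, that $\{e,f\}=\{b,c\}$, and that $x=a$.

Suppose that $u<e$. Since $u\in\cl(\rho)$ and $e=\sbr(\sigma)$, we have $u\notin\sigma$. Moreover, every bridge of $\sigma+u$ other than $u$ lies outside $\rho$, and so is a bridge of $\sigma$. Thus $u$ is insertable in $\sigma$, which is impossible. We conclude that $a<b,c<u$. As $g\in\{a,u\}$, the order does not split $\mathcal H$.

\smallskip
Conversely, suppose that the vertices of some edge $T$ are all smaller, or all greater, than $g$. Write the elements of $T+g$ as $a<b<c<u$. Then $\alpha=(a,b,c,u)\in Q$. By (C3), the symbol $\sigma=E_\alpha-b$ has closure $E_\alpha$, and its bridges are $c$ and $u$. The element $b$ is not insertable in $\sigma$, because $a$ is a bridge of $E_\alpha$. On the other hand, $b$ is insertable in $\sigma-c$, because the bridges of $E_\alpha-c$ are $b$ and $u$. Hence $\sigma$ is critical, and it has $N+3$ elements.
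\end{proof}

\begin{cor}\label{hard}
It is NP-hard to decide whether a squarefree monomial ideal, given by its generators, has a minimal Barile--Macchia resolution. It is also NP-hard to decide whether it is bridge-friendly. Both statements hold already for ideals with a minimal Lyubeznik resolution of length $4$.
\end{cor}

\begin{proof}
By Lemma \ref{lyu2} and Theorem \ref{split}, each of the two properties holds for $J_{\mathcal H,2}$ if and only if $\mathcal H$ is $2$-colourable. The numbers of generators and of indeterminates are linear in the number of edges of $\mathcal H$, so the ideal can be written down in polynomial time. Finally, $2$-colourability of $3$-uniform hypergraphs is NP-complete \cite{Lo}.
\end{proof}

\section{Examples and further remarks}

We first show, for a single order, the obstruction on which both constructions rest.

\begin{ex}
Let $I$ be generated by
\[
\begin{array}{lll}
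a=x_5x_6, & b=x_6x_9x_{10}, & c=x_5x_7x_8,\\
u=x_3x_4, & h=x_2x_4x_8x_{10}, & h'=x_1x_3x_7x_9,
\end{array}
\]
with $a<b<c<u<h<h'$. We have $a\in\cl(\{b,c\})$, $u\in\cl(\{h,h'\})$ and $b,c\in\cl(\{a,h,h'\})$. The symbols containing neither $\{b,c\}$ nor $\{h,h'\}$ are closed. By Lemma \ref{scarf}, the Lyubeznik resolution is minimal, and its ranks are $1,6,13,12,4$.

Both $b$ and $c$ are insertable in $\{a,h,h'\}$, which is matched along $b$. However, $b$ is not insertable in $\{a,c,h,h'\}$, since it would turn $a$ into a bridge. So this symbol is critical, and by Lemma \ref{toggle} so is $\{a,c,u,h,h'\}$. The Barile--Macchia resolution has ranks $1,6,13,12,5,1$. The matching $A^*$ pairs the two extra symbols along $u$, and Theorem \ref{common} returns the minimal resolution.
\end{ex}

In this example the obstruction disappears if $u$ is placed right after $a$. The ideals $I_{s,N}$ contain enough similar configurations that no order avoids them all.

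\begin{ex}
The ideal $I_{2,2}$ has $19$ generators. Each of its two sides contains $9$ thin sparse sets with one element, $33$ with two elements and $36$ with three. By the proof of Proposition \ref{lyu}, the minimal resolution is
\[
0\longrightarrow R^{72}\longrightarrow R^{138}\longrightarrow R^{84}\longrightarrow R^{19}\longrightarrow R\longrightarrow0.
\]
Every Barile--Macchia resolution of this ideal has length at least $5$.
\end{ex}

\begin{rem}
In the situation of Lemma \ref{scarf}, no other symbol has the same least common multiple as a given face of $K$. So the ideals $I_{s,N}$ and $J_{\mathcal H,N}$ are resolved by their Scarf complexes \cite{BPS}. Theorem \ref{main} thus also shows that an ideal resolved by its Scarf complex need not have a minimal Barile--Macchia resolution.
\end{rem}

\begin{rem}
In \cite{CK} and \cite{CHM} the algorithm is also applied to the fibres of gradings finer than the multigrading. Theorem \ref{main} covers one order for each multidegree, and makes no claim about these finer gradings.
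\end{rem}

\end{document}
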